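\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\sn}{\mathbb S^{n-1}}
\newcommand{\kno}{\mathcal K^n_o}
\newcommand{\kne}{\mathcal K^n_e}
\newcommand{\Ha}{\mathcal H^{n-1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The Weighted $L^p$ Minkowski Problem Below One Half]{The Weighted $L^p$ Minkowski Problem Below Measure One Half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The weighted $L^p$ Minkowski problem asks for a convex body $K$ of prescribed measure $\mu(K)=a$ whose weighted $L^p$ surface area measure is proportional to a given measure $\nu$ on the sphere. For non-even $\nu$, Langharst, Liu and Tang treated rotationally invariant probability measures $\mu$ and $a\geq 1/2$. We consider any even probability measure $\mu$ with positive continuous density, and assume only that $\nu$ is not concentrated on a closed hemisphere. For $p>0$ we solve the problem for every $a\in(0,1)$. For $p\leq0$, under a decay condition on $\mu$, we solve it for every $a>1/2$ and almost every $a<1/2$. Exceptional values do occur: for $1-n<p\leq 0$ the Gaussian problem can fail to have a solution with $a=1/2$. We also show, for all real $p$, that the constant-free problem is solvable for exactly an interval of multiples of $\nu$.
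\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Minkowski's theorem says that a finite Borel measure $\nu$ on $\sn$ is the surface area measure $S_K$ of a convex body $K\subset\R^n$ exactly when it is centered and not concentrated on a closed hemisphere. Lutwak \cite{Lut} replaced $S_K$ by $h_K^{1-p}S_K$, where $h_K$ is the support function. The resulting $L^p$ Minkowski problem becomes harder as $p$ decreases. Subspace concentration enters at $p=0$ \cite{BLYZ}, and at $p=-n$ there are obstructions even for smooth positive data \cite{CW}.

Livshyts \cite{Liv} changed the ambient measure instead. If $\mu$ has continuous density $\phi$ and $n_K$ is the Gauss map of $K$, set
\[
S^\mu_K(E)=\int_{n_K^{-1}(E)}\phi\,d\Ha,\qquad dS^\mu_{K,p}=h_K^{1-p}\,dS^\mu_K .
\]
In general $S^\mu_{K,p}$ is not homogeneous in $K$. One therefore asks that it be proportional to $\nu$, and prescribes $\mu(K)$ in addition. This paper is about the values of $\mu(K)$ that can be prescribed.

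Throughout, $n\geq2$, and convex bodies are compact and have interior points. We write $\kno$ for those with the origin $o$ in the interior, and $\kne$ for the origin-symmetric ones.

\subsection{Weighted Minkowski Problems}
For the Gaussian measure $\gamma_n$, the problem was introduced by Huang, Xi and Zhao \cite{HXZ}. Non-even data were treated for $p>0$ in \cite{Liu,FLX}, with bodies of measure at least $1/2$; see \cite{SX} for an approach by flows. Feng, Hu and Xu \cite{FHX} solved the even problem for $p\leq0$ with $\gamma_n(K)=1/2$. Even problems for more general weights were studied in \cite{KL}.

Our starting point is the work of Langharst, Liu and Tang \cite[Theorems 1.4 and 1.5]{LLT}, which concerns rotationally invariant $\mu$ and all real $p$. For even $\nu$ they prescribe any value $a$ of $\mu(K)$. For non-even $\nu$ they require $a\geq1/2$, and $a>1/2$ if $p<0$. They also assume the strict subspace concentration inequality when $p=0$, and a decreasing density when $p<0$. (For non-even $\nu$, the hemisphere condition has to be added to their hypotheses when $p\leq 0$, since it is necessary.) The bound $1/2$ is what keeps the origin inside the competing bodies.

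\begin{definition}
A probability measure $\mu$ on $\R^n$ is \emph{$p$-admissible} if it has an even, positive, continuous density $\phi$ which, in case $p\leq0$, satisfies
\[
\lim_{|x|\to\infty}|x|^{n-p}\phi(x)=0. \tag*{\textbf{(D)}$_p$}
\]
\end{definition}

This decay condition is the uniform version of the one in \cite{LLT}. It holds for all $p$ if $\mu$ is log-concave, and for $p=0$ if $\phi$ is a decreasing function of $|x|$.

Below measure $1/2$ the origin cannot always be kept in the interior (Remark~\ref{r:boundary}). We therefore use the notion of solution that is customary in the unweighted non-even problem \cite{CW,HLYZ,CLZ}.

\begin{definition}
A convex body $K$ is a \emph{solution} for $\nu$ if, for some $t>0$,
\[
\begin{cases}
o\in K\ \text{ and }\ h_K^{1-p}\,dS^\mu_K=t\,d\nu, & p<1,\\
S^\mu_K=t\,\nu, & p=1,\\
o\in K\ \text{ and }\ dS^\mu_K=t\,h_K^{p-1}\,d\nu, & p>1.
\end{cases}
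\]
\end{definition}

For $K\in\kno$, each line says that $S^\mu_{K,p}=t\nu$, which is the equation of \cite{LLT}. Our main result is the following.

\begin{theorem}\label{t:main}
Let $p\in\R$, let $\mu$ be $p$-admissible, and let $\nu$ be a finite Borel measure on $\sn$ that is not concentrated on any closed hemisphere. Then there is a solution $K$ with $\mu(K)=a$
\begin{enumerate}
\item for every $a\in(0,1)$, if $p>0$;
\item for every $a\in(\frac12,1)$ and almost every $a\in(0,\frac12)$, if $p\leq0$;
\item for every $a\in(0,1)$, and with $K\in\kne$, if $\nu$ is even.
\end{enumerate}
If $a\geq\frac12$ or $p\geq n$, every solution belongs to $\kno$. Conversely, a measure that has a solution in $\kno$ is not concentrated on any closed hemisphere.
\end{theorem}

Thus rotational invariance, monotonicity of the density and subspace concentration are not needed. The principal new case is that of non-even $\nu$, $p<1$ and $a<1/2$, which to our knowledge was open even for $\gamma_n$. For $p\geq1$ a plain minimization suffices, and for $p>1$ the result is close to that of Gardner, Hug, Xing and Ye \cite{GHXY} on general volumes. We note that \cite{LLT} also allows some weights that we do not: densities that vanish somewhere or blow up at $o$, or that lack \textbf{(D)}$_0$ when $p=0$, and infinite measures in the even case.

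One would like to have every $a\in(0,1)$ in part (2) as well. This is false.

\begin{theorem}\label{t:counter}
Let $1-n<p\leq0$, let $\mu=\gamma_n$ and let $e\in\sn$. For all sufficiently small $\eta>0$, the measure $d\nu=d\delta_e+\eta\,du$ has no solution $K$ with $\gamma_n(K)=\frac12$.
\end{theorem}

Consequently, for a given $p$, the problem is solvable for all $n$, $\mu$, $\nu$ as above and all $a\in(0,1)$ \emph{if and only if $p>0$}. For regular data, $1/2$ is the only possible exception.

\begin{theorem}\label{t:lip}
Let $p\leq0$ and let $\mu$ be $p$-admissible. If $p=0$, assume \textbf{(D)}$_q$ for some $q<0$. Let $d\nu=f\,du$ with $f$ positive and Lipschitz. Then there is a solution $K$ with $\mu(K)=a$ for every $a\in(0,1)\setminus\{\frac12\}$. If $p\leq2-n$, then $K\in\kno$.
\end{theorem}

Two questions about irregular data and $p\leq0$ remain open. We do not know whether an exceptional value can lie below $1/2$, nor whether $1/2$ can be exceptional when $p\leq1-n$.

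For $a<1/2$ and $p<1$, our solutions are limits of saddle points. We take a minimax over $n$-dimensional discs of polyhedra whose boundary spheres consist of approximate half-spaces. For $p\leq0$, the saddle points could degenerate to cones with apex $o$. We rule this out for almost every $a$ by Struwe's monotonicity trick \cite{Str,Jea}. Topological methods were applied to negative $p$ in the unweighted problem by Guang, Li and Wang \cite{GLW} (see also \cite{LY}), and recently by Shan \cite{Shan}, who works with polytopes in the coordinates $h_i^p$, as we do. Theorem~\ref{t:lip} uses an identity of Kazdan--Warner type, like the one behind the obstruction in \cite{CW}.

\subsection{Existence Results in the small mass regime}
The constant-free problem asks for $S^\mu_{K,p}=\nu$. For $p<n$, it has been solved by degree theory when the mass of $\nu$ is small; see \cite{HXZ,Liu,FLX,FHX,CHLZ,Tang} for $\gamma_n$, and \cite[Theorem 1.7]{LLT} for $p\geq1$ and a class of rotationally invariant weights. The next result holds for all $p$, and it needs neither an isoperimetric inequality nor the uniqueness of isotropic solutions.

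\begin{theorem}\label{t:free}
Let $p$, $\mu$ and $\nu$ be as in Theorem~\ref{t:main}. If $\nu\leq S^\mu_{L,p}$ for some $L\in\kno$, then $\nu=S^\mu_{K,p}$ for some $K\in\kno$ containing $L$. Consequently, there is $t_*\in(0,\infty]$ such that $S^\mu_{K,p}=t\nu$ has a solution in $\kno$ for $0<t<t_*$ and has none for $t>t_*$. One has $t_*=\infty$ if $p>n$, and $t_*<\infty$ if $p\leq0$.
\end{theorem}

Section~\ref{s:pre} collects facts on convex sets and polyhedra. Section~\ref{s:pos} sets up the variational scheme and proves Theorem~\ref{t:main} for $p>0$. Section~\ref{s:neg} treats $p\leq0$ and contains the proofs of Theorems~\ref{t:counter} and \ref{t:lip}. Theorem~\ref{t:free} is proved in Section~\ref{s:free}.

\section{Preliminaries}\label{s:pre}

From now on $\mu$ is $p$-admissible. We write $B$ for the unit ball, $\kappa_n$ for its volume, $R_K=\max_{x\in K}|x|$, and $v^-=\{x:\ip xv\leq0\}$ for $v\in\sn$. Since $\mu$ is even, $\mu(v^-)=1/2$. The letters $c,C$ denote positive constants that may change from line to line.

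\subsection{Convex sets}
Let $K_j$ be closed convex sets with $\mu(K_j)\geq\alpha>0$. By Blaschke selection, a subsequence \emph{converges locally} to a closed convex set $Q$ with interior points, meaning that $K_j\cap RB\to Q\cap RB$ for all large $R$. Then the indicator functions converge almost everywhere, and each compact subset of $\operatorname{int}Q$ eventually lies in $K_j$. The weak continuity of support measures \cite[Section 4.2]{Sch} gives
\begin{equation}\label{e:weak}
\int_{\partial K_j}\Psi(x,n_{K_j}(x))\phi(x)\,d\Ha\longrightarrow\int_{\partial Q}\Psi(x,n_Q(x))\phi(x)\,d\Ha
\end{equation}
for compactly supported continuous $\Psi$ on $\R^n\times\sn$. For an arbitrary continuous $\Psi\geq0$, the right side is at most the lower limit of the left side. In particular, $S^\mu_K$ is weakly continuous on convex bodies.

If $p\leq0$ and $K$ is a convex body containing $o$, then
\begin{equation}\label{e:tail}
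S^\mu_{K,p}(\{h_K\geq R\})\leq\omega(R):=n\kappa_n\sup_{|x|\geq R}|x|^{n-p}\phi(x),\qquad R\geq0 .
\end{equation}
Indeed, $0\leq\ip x{n_K(x)}\leq|x|$, and radial projection gives $\int_{\partial K}\ip x{n_K(x)}|x|^{-n}d\Ha\leq n\kappa_n$. By \textbf{(D)}$_p$, we have $\omega(0)<\infty$ and $\omega(R)\to0$ as $R\to\infty$.

We measure how well a set is centered by $m(K)=\int_K x|x|^{-1}\,d\mu(x)$.

\begin{lemma}\label{l:inradius}
For each $\alpha>0$ there is $r>0$ such that $rB\subset K$ whenever $K$ is closed and convex, $\mu(K)\geq\alpha$ and $m(K)=o$. If $\alpha>1/2$, the condition $m(K)=o$ can be omitted.
\end{lemma}
\begin{proof}
Otherwise, a local limit $Q$ of such sets has $o\notin\operatorname{int}Q$, so $Q\subset v^-$ for some $v$. Then $\mu(Q)\leq1/2$ and $\ip{m(Q)}v<0$. Since $\mu$ and $m$ pass to local limits, this is a contradiction.
\end{proof}

\begin{lemma}\label{l:spread}
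Let $\nu_k\to\nu$ weakly, where $\nu$ is not concentrated on any closed hemisphere. There is $\delta>0$ such that, for all large $k$ and all convex bodies $K$,
\[
\nu_k(\{h_K\geq\delta R_K\})\geq\delta .
\]
\end{lemma}
\begin{proof}
We have $h_K(u)\geq R_K\ip uv$ for some $v\in\sn$. So if the claim fails, then along a subsequence there are $v_k\to v$ and $\delta_k\to0$ with $\nu_k(\{u:\ip u{v_k}\geq\delta_k\})\to0$. Each open set $\{u:\ip uv>\epsilon\}$, $\epsilon>0$, is then $\nu$-null, contrary to the hypothesis.
\end{proof}

\subsection{Polyhedra}
Let $u_1,\dots,u_N$ be distinct unit vectors that do not lie in a closed hemisphere. For $h\in(-\infty,\infty]^N$, put
\[
P(h)=\bigcap_i\{x:\ip x{u_i}\leq h_i\},\quad V(h)=\mu(P(h)),\quad F_i(h)=\int_{P(h)\cap\{\ip x{u_i}=h_i\}}\phi\,d\Ha .
\]

When $p<1$, we work with a function $g$ on $[0,\infty)$ in place of $s^{1-p}$. If $0<p<1$, then $g(s)=s^{1-p}$. If $p\leq0$, then $g$ may be any continuous function with
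\begin{equation}\label{e:g}
0<g(s)\leq s^{1-p}\qquad(s>0).
\end{equation}
This freedom is used only for Theorem~\ref{t:lip}. Let $\varphi$ be a primitive of $1/g$ on $(0,\infty)$, with $\varphi(s)=s^p/p$ if $p>0$. Note that $\varphi(0+)=-\infty$ if $p\leq0$. We extend $\varphi^{-1}$ to $\R$ by $0$ to the left of the range of $\varphi$, and by $\infty$ to the right of it. For $y\in\R^N$, set
\[
h_i=\varphi^{-1}(y_i),\qquad P_y=P(h),\qquad W(y)=\mu(P_y).
\]

\begin{lemma}\label{l:C1}
The function $V$ is $C^1$ on $\{h\in\R^N:V(h)>0\}$, with $\partial_iV=F_i$. For $p<1$, the function $W$ is $C^1$ on $\R^N$, with
\[
\partial_iW=g(h_i)F_i(h),
\]
read as $0$ if $h_i\in\{0,\infty\}$. If $p\leq0$, then $W$ is Lipschitz.
\end{lemma}
\begin{proof}
By dominated convergence, $V$ is continuous. By Fubini's theorem, $V$ is the integral of $F_i$ in the variable $h_i$. Dominated convergence also shows that $F_i$ is continuous wherever $h_i$ is finite and the $i$-th hyperplane coincides with no other. Here we use that $P(h)$ is locally uniformly bounded for finite $h$. Infinite entries occur only if $p\leq0$, and then $\phi\leq C(1+|x|)^{-n}$. Two hyperplanes coincide only if $u_j=-u_i$ and $h_j=-h_i$. This is impossible if $V(h)>0$, and also if $h_i>0$ and $h_j\geq0$. The first claim follows, and so does the formula for $\partial_iW$, with its continuity, where $0<h_i<\infty$.

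It remains to see that $g(h_i)F_i\to0$ at the finite ends of the range of $\varphi$. If $p>0$ and $h_i\to0$, this holds because $F_i$ is locally bounded. If $p\leq0$, then
\[
g(h_i)F_i\leq \omega(h_i)\,\frac{h_i^{1-p}}{n\kappa_n}\int_{\{\ip x{u_i}=h_i\}}|x|^{p-n}\,d\Ha=C\omega(h_i).
\]
This is bounded, and it tends to $0$ as $h_i\to\infty$.
\end{proof}

\section{The case of positive p}\label{s:pos}

We normalize $\nu$ to be a probability measure. Choose finitely supported probability measures $\nu_k\to\nu$ such that the support of $\nu_k$ is $(1/k)$-dense in $\sn$. We take them even if $\nu$ is even. Suppressing $k$, we write $\nu_k=\sum_{i=1}^Nw_i\delta_{u_i}$ with $w_i>0$. The index $k$ is always large.

The proof has three steps, and the first two are carried out for all $p<1$.
\begin{enumerate}
\item Replace the constraint $\mu(K)=a$ by a penalty, and show that almost critical points converge to solutions.
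\item Find such points, by minimization if $a>1/2$ or $\nu$ is even, and by a minimax if $a<1/2$.
\item Verify the bound required in the first step, and treat $p\geq1$ directly.
\end{enumerate}

Let $p<1$ and fix $\alpha\in(0,a)$. On the open set $\mathcal O=\{W>\alpha\}$, define for $s>\alpha$
\[
G_{k,s}(y)=\sum_iw_iy_i+\left(\frac{s-\alpha}{W(y)-\alpha}\right)^k .
\]
This function tends to $+\infty$ at each point of $\partial\mathcal O$. We have
\[
\partial_iG_{k,a}=w_i-\Lambda_k(W)\,\partial_iW,\qquad\text{where}\quad\Lambda_k(b)=\frac k{b-\alpha}\left(\frac{a-\alpha}{b-\alpha}\right)^k .
\]
If $b_k\in(\alpha,1]$ and $b_k\to b$, then
\begin{equation}\label{e:pin}
\Lambda_k(b_k)\to0\ \text{ if } b>a,\qquad\Lambda_k(b_k)\to\infty\ \text{ if } b<a .
\end{equation}
Call $y\in\mathcal O$ \emph{almost critical} if $|\partial_iG_{k,a}(y)|\leq w_i/k$ for all $i$.

\begin{lemma}\label{l:limit}
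Let $p<1$. Suppose that $y^k$ is almost critical for infinitely many $k$, and put $\lambda_k=\Lambda_k(W(y^k))$. Assume that $G_{k,a}(y^k)$ is bounded above if $p>0$, and that $\lambda_k$ is bounded above if $p\leq0$. Then a subsequence of $P_k=P_{y^k}$ converges to a convex body $K$ with
\begin{equation}\label{e:geq}
o\in K,\qquad\mu(K)=a,\qquad g(h_K)\,dS^\mu_K=t\,d\nu\quad\text{for some }t>0 .
\end{equation}
\end{lemma}
\begin{proof}
All $\partial_iW(y^k)$ are positive. So $0<h_i<\infty$, the set $P_k$ is a polytope in $\kno$ with a facet for each $u_i$, and $h_{P_k}(u_i)=h_i$. Moreover,
\begin{equation}\label{e:almost}
(1-\tfrac1k)\,\nu_k\leq\lambda_k\,g(h_{P_k})\,S^\mu_{P_k}\leq(1+\tfrac1k)\,\nu_k .
\end{equation}
If $p>0$, Lemma~\ref{l:spread} gives $\delta\varphi(\delta R_{P_k})\leq G_{k,a}(y^k)$. If $p\leq0$, that lemma together with \eqref{e:tail}, \eqref{e:g} and \eqref{e:almost} gives $\delta/2\leq\lambda_k\omega(\delta R_{P_k})$. In both cases the $P_k$ are uniformly bounded.

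Pass to a subsequence converging to $K$. Since $\mu(K)\geq\alpha$, the limit is a convex body, and it contains $o$. The measures $g(h_{P_k})S^\mu_{P_k}$ converge weakly to $g(h_K)S^\mu_K$, which is nonzero because $\int h_K\,dS_K>0$. By \eqref{e:almost}, $\lambda_k$ has a limit $1/t\in(0,\infty)$, and the equation in \eqref{e:geq} holds. Finally, \eqref{e:pin} forces $\mu(K)=a$.
\end{proof}

\begin{lemma}\label{l:min}
Let $p<1$. Suppose that $\alpha>1/2$ or that $\nu$ is even. Let $r$ be given by Lemma~\ref{l:inradius}, and let $\mu(RB)\geq a$. Then $G_{k,a}$ has a critical point $y^k$ with $rB\subset P_{y^k}$ and $G_{k,a}(y^k)\leq\varphi(R)+1$. If $\nu$ is even, $P_{y^k}$ is symmetric.
\end{lemma}
\begin{proof}
If $\nu$ is even, consider only those $y$ that have equal coordinates at antipodal normals, so that $m(P_y)=o$. In either case, Lemma~\ref{l:inradius} gives $rB\subset P_y$, and hence $y_i\geq\varphi(r)$, for all the $y\in\mathcal O$ under consideration. The sublevel sets of $G_{k,a}$ are therefore compact, and a minimizer $y^k$ exists. Comparison with $y_i\equiv\varphi(R)$ gives the upper bound. In the even case, $G_{k,a}$ is invariant under the antipodal permutation of the coordinates, so its full gradient vanishes at $y^k$.
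\end{proof}

We now set up the minimax. Fix $0<\alpha<\beta<1/2$, and let $r$ be given by Lemma~\ref{l:inradius}.

\begin{lemma}\label{l:link}
Let $p<1$. There is $R>0$ such that for each large $k$ there is a continuous map $\xi_k:B\to\mathcal O$ with the following property. Let $\Gamma_k$ be the set of continuous maps $\xi:B\to\mathcal O$ that agree with $\xi_k$ on $\sn$, and put
\[
c_k(s)=\inf_{\xi\in\Gamma_k}\max_{B}\,G_{k,s}\circ\xi .
\]
Then, for all $s\in(\alpha,\beta)$,
\[
\max_{\sn}G_{k,s}\circ\xi_k\leq\varphi(r)-1\qquad\text{and}\qquad\varphi(r)\leq c_k(s)\leq\varphi(R)+1 .
\]
\end{lemma}
\begin{proof}
Choose $\zeta\in(0,\frac12-\beta)$ such that $\ip{m(v^-)}v<-\zeta$ for all $v\in\sn$. Choose $R$, and then $\sigma\in(0,1)$, so that the sets
\[
Z_v=(\R^n\setminus RB)\cup\{x:|\ip xv|\leq2\sigma R\}
\]
all satisfy $\mu(Z_v)\leq\zeta$. For $k>2/\sigma$ and a large number $T=T(k)$, define
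\[
\xi_k(z)_i=\varphi(R)-T\left(1-\frac{|z-u_i|}\sigma\right)_+ ,\qquad z\in B .
\]
Write $z=|z|v$ with $v\in\sn$, and let $P=P_{\xi_k(z)}$. If $h_i\neq R$, then $|u_i-v|\leq2|u_i-z|<2\sigma$. In that case $\ip x{u_i}\leq0\leq h_i$ for every $x\in v^-\setminus Z_v$. It follows that $v^-\setminus Z_v\subset P$. Hence $\mu(P)>\beta$ and $G_{k,s}(\xi_k(z))\leq\varphi(R)+1$.

Now let $z=v\in\sn$. Some $u_i$ lies within $\sigma/2$ of $v$, and its coordinate is at most $\varphi(R)-T/2$. If $T$ is large, we obtain, for all $v$,
\[
G_{k,s}(\xi_k(v))\leq\varphi(R)+1-\tfrac T2\min_jw_j\leq\varphi(r)-1\qquad\text{and}\qquad h_i\leq\sigma R .
\]
The last bound gives $\ip xv\leq2\sigma R$ on $P\cap RB$. So the symmetric difference of $P$ and $v^-$ lies in $Z_v$, and therefore $\ip{m(P)}v<0$.

For any $\xi\in\Gamma_k$, the continuous vector field $z\mapsto m(P_{\xi(z)})$ thus points inward on $\sn$. By Brouwer's theorem it vanishes at some $z\in B$. There $rB\subset P_{\xi(z)}$, and so $G_{k,s}(\xi(z))\geq\varphi(r)$.
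\end{proof}

We use the quantitative deformation lemma \cite[Lemma 2.3]{Wil} in the following form. Let $G\in C^1(\R^N)$, $\Sigma\subset\R^N$, $c\in\R$ and $\epsilon>0$. Suppose that $|\nabla G|\geq8\sqrt\epsilon$ at all points where $|G-c|\leq2\epsilon$ and $\operatorname{dist}(\cdot,\Sigma)\leq2\sqrt\epsilon$. Then there is a continuous self-map of $\R^N$ that does not increase $G$, fixes $\{|G-c|>2\epsilon\}$ pointwise, and sends $\Sigma\cap\{G\leq c+\epsilon\}$ into $\{G\leq c-\epsilon\}$.

\begin{lemma}\label{l:deform}
Let $a\in(\alpha,\beta)$, fix $k$, and let $\epsilon>0$ be sufficiently small. Suppose that $\xi\in\Gamma_k$ satisfies $G_{k,a}\circ\xi\leq c_k(a)+\epsilon$, and put
\[
\Sigma=\xi(B)\cap\{G_{k,a}\geq c_k(a)-\epsilon\}.
\]
Then there is an almost critical point $y$ with $G_{k,a}(y)\leq\varphi(R)+2$ and $\operatorname{dist}(y,\Sigma)\leq2\sqrt\epsilon$.
\end{lemma}
\begin{proof}
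Take $\epsilon<1/2$ with $8\sqrt\epsilon\leq\min_iw_i/k$. Let $\chi$ be a nondecreasing $C^1$ function that is the identity up to $\varphi(R)+2$ and is constant beyond $\varphi(R)+3$. Then $\chi\circ G_{k,a}$ extends by that constant to a function $G\in C^1(\R^N)$. The set $\{G<\varphi(R)+2\}$ lies in $\mathcal O$, and $G=G_{k,a}$ on it.

If no point $y$ as claimed exists, the deformation lemma applies to $G$ with $c=c_k(a)$. By Lemma~\ref{l:link}, the deformation fixes $\xi(\sn)$. It turns $\xi$ into an element of $\Gamma_k$ on which $G_{k,a}\leq c_k(a)-\epsilon$. This contradicts the definition of $c_k(a)$.
\end{proof}

\begin{proof}[Proof of the $p>0$ case of Theorem~\ref{t:main}]
First let $0<p<1$. If $a>1/2$, take $\alpha\in(1/2,a)$; if $\nu$ is even, take any $\alpha\in(0,a)$. Lemmas~\ref{l:min} and \ref{l:limit} then give a solution, which is symmetric in the even case. If $a<1/2$, take $\alpha<a<\beta<1/2$ and apply Lemmas~\ref{l:deform} and \ref{l:limit}.

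For $a=1/2$, take the solutions $K_j$ just constructed for values $a_j\downarrow1/2$ with $a_j\leq3/4$. By Lemma~\ref{l:min}, they satisfy $\int\varphi(h_{K_j})\,d\nu\leq\varphi(R)+1$, where $\mu(RB)=3/4$. They are uniformly bounded by Lemma~\ref{l:spread}. By weak continuity, any limit is a solution of measure $1/2$.

Now let $p\geq1$, and let $\alpha\in(0,a)$. Put $\varphi(s)=s$ if $p=1$, and $\varphi(s)=s_+^p/p$ if $p>1$. We minimize
\[
\sum_iw_i\varphi(h_i)+\left(\frac{a-\alpha}{V(h)-\alpha}\right)^k\qquad\text{over }\{h\in\R^N:V(h)>\alpha\},
\]
using only even $h$ if $\nu$ is even. Each competing polytope meets a fixed ball $R_0B$, so $h_i\geq-R_0$. As in Lemma~\ref{l:min}, a minimizer exists and is a critical point, and the minimum is at most $\varphi(R)+1$, where $\mu(RB)\geq a$. Let $P_k$ be the corresponding polytope and put $\lambda_k=\Lambda_k(\mu(P_k))$. Then
\[
\lambda_kF_i=w_i\varphi'(h_i)\qquad\text{for all }i .
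\]
If $p=1$, all $F_i$ are positive. If $p>1$, every facet of $P_k$ has $h_i>0$, so $P_k\in\kno$. Hence all $h_i$ are positive, and again all $F_i$ are positive. In both cases $h_i=h_{P_k}(u_i)$ and $\lambda_kS^\mu_{P_k}=\varphi'(h_{P_k})\nu_k$.

Lemma~\ref{l:spread} gives $\delta\varphi(\delta R_{P_k})-R_0\leq\varphi(R)+1$. So a subsequence of $P_k$ converges to a convex body $K$, which contains $o$ if $p>1$. Both $S^\mu_K$ and $\varphi'(h_K)\nu$ are nonzero, so $\lambda_k$ has a limit in $(0,\infty)$. Thus $K$ is a solution, and $\mu(K)=a$ by \eqref{e:pin}.

We turn to the last two sentences of the theorem, for any real $p$. Since $\phi>0$, a convex body contained in some $v^-$ has measure less than $1/2$. So $a\geq1/2$ implies $K\in\kno$. If $p\geq n$ and $K$ is a solution, then $S^\mu_K(\{h_K=0\})=0$, and
\[
\int_{\partial K}|x|^{1-p}\phi\,d\Ha\leq\int_{\{h_K>0\}}h_K^{1-p}\,dS^\mu_K<\infty .
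\]
As $\partial K$ is a Lipschitz hypersurface, the left side would diverge if $o\in\partial K$. Finally, for a solution $K\in\kno$, the measures $\nu$ and $S_K$ have the same null sets, and $S_K$ is not concentrated on any closed hemisphere.
\end{proof}

\section{The case of nonpositive p}\label{s:neg}

\subsection{General data}
For $p\leq0$, we have to bound the multipliers $\lambda_k$. The choice $g(s)=s^{1-p}$ in the next proposition completes the proof of Theorem~\ref{t:main}.

\begin{proposition}\label{p:neg}
Let $p\leq0$ and let $g$ satisfy \eqref{e:g}. A convex body satisfying \eqref{e:geq} exists for every $a\in(\frac12,1)$ and almost every $a\in(0,\frac12)$. If $\nu$ is even, a symmetric one exists for every $a\in(0,1)$.
\end{proposition}
\begin{proof}
Suppose first that $a>1/2$ or that $\nu$ is even. Take the critical points $y^k$ of Lemma~\ref{l:min}, with $P_k=P_{y^k}$ and $\lambda_k=\Lambda_k(\mu(P_k))$. Pass to a subsequence along which $P_k$ converges locally to a set $Q\supset rB$. By \eqref{e:tail},
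\[
\frac1{\lambda_k}=\int_{\sn}g(h_{P_k})\,dS^\mu_{P_k}\leq\omega(0).
\]
So \eqref{e:pin} gives $\mu(Q)\leq a<1$, and $\partial Q$ has positive area. By lower semicontinuity in \eqref{e:weak},
\[
\liminf_{k\to\infty}\frac1{\lambda_k}\geq\int_{\partial Q}g(\ip x{n_Q(x)})\,\phi\,d\Ha>0 .
\]
Hence $\lambda_k$ is bounded, and Lemma~\ref{l:limit} applies.

It remains to treat almost every $a\in(\alpha,\beta)$, where $0<\alpha<\beta<1/2$ are arbitrary. The functions $c_k$ of Lemma~\ref{l:link} are nondecreasing. By Fatou's lemma,
\[
\int_\alpha^\beta\liminf_{k\to\infty}c_k'(s)\,ds\leq\varphi(R)+1-\varphi(r).
\]
So for almost every $a$ there is $M>0$ such that, for infinitely many $k$, the derivative $c_k'(a)$ exists and is less than $M$. Fix such an $a$, and such a $k>2M$.

For small $\epsilon>0$, put $s=a+\epsilon/M$. Then $c_k(s)<c_k(a)+\epsilon$, so there is $\xi\in\Gamma_k$ with
\[
G_{k,a}\circ\xi\leq G_{k,s}\circ\xi\leq c_k(a)+\epsilon .
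\]
On the set $\Sigma$ of Lemma~\ref{l:deform}, we therefore have $G_{k,s}-G_{k,a}\leq2\epsilon$. Write $\theta=(a-\alpha)/(W-\alpha)$. Since $G_{k,s}$ is convex in $s$, it follows that
\[
\frac\epsilon M\cdot\frac{k\,\theta^k}{a-\alpha}\leq2\epsilon\qquad\text{on }\Sigma .
\]
As $k>2M$, this forces $\theta<1$. Hence $\Lambda_k(W)=k\theta^{k+1}/(a-\alpha)\leq2M$ on $\Sigma$.

The function $\Lambda_k$ is continuous and strictly decreasing, and $W$ is Lipschitz by Lemma~\ref{l:C1}. So if $\epsilon$ is small enough, depending on $k$, then $\Lambda_k(W)\leq3M$ within distance $2\sqrt\epsilon$ of $\Sigma$. Lemma~\ref{l:deform} now provides an almost critical point $y^k$ with $\lambda_k\leq3M$. We conclude by Lemma~\ref{l:limit}.
\end{proof}

\subsection{Lipschitz data}
We strengthen the singularity of $1/g$ at zero, so that the approximate solutions lie in $\kno$. An integration by parts then shows that they can degenerate only to a half-space.

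\begin{proof}[Proof of Theorem~\ref{t:lip}]
By Theorem~\ref{t:main}, we may assume $a<1/2$. Put $q=p$ if $p<0$, so that in all cases $\phi\leq C(1+|x|)^{q-n}$ with $q<0$. Let $\varphi_0(s)=s^p/p$ if $p<0$, and $\varphi_0(s)=\log s$ if $p=0$. For $j\geq1$, define
\[
g_j(s)=s^{1-p}\,\frac{js^n}{1+js^n},\qquad\varphi_j(s)=\varphi_0(s)+\frac{s^{p-n}}{j(p-n)} .
\]
Then $\varphi_j'=1/g_j$. Moreover, $|\varphi_j|g_j\leq C\ell$ uniformly in $j$, where $\ell(s)=s(1+|\log s|)$ and $\ell(0)=0$. By Proposition~\ref{p:neg}, there are convex bodies $K_j\ni o$ and numbers $t_j>0$ with
\[
\mu(K_j)\to a,\qquad g_j(h_{K_j})\,dS^\mu_{K_j}=t_jf\,du .
\]

Write $h=h_{K_j}$. If $h(v)=0$ for some $v$, then $h(u)\leq R_{K_j}|u-v|$. The mass of $S^\mu_{K_j}$ would then be at least a positive multiple of $\int_{\sn}|u-v|^{p-1-n}du=\infty$. Hence $K_j\in\kno$, and $dS^\mu_{K_j}=t_j\varphi_j'(h)f\,du$. In particular, $S_{K_j}$ is absolutely continuous. So almost every $x\in\partial K_j$ has a normal $u$ at which $h$ is differentiable, and then $x=\nabla_sh(u)+h(u)u$, where $\nabla_s$ is the spherical gradient.

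Fix a matrix $A$, and let $X(u)$ be the tangential part of $A^{T}u$. Integration by parts on the sphere gives
\begin{align*}
\int_{\partial K_j}\ip{Ax}{n_{K_j}}\phi\,d\Ha
&=t_j\int_{\sn}\varphi_j'(h)\big(\ip{\nabla_sh}X+h\ip{Au}u\big)f\,du\\
&=t_j\int_{\sn}\big(h\varphi_j'(h)\ip{Au}uf-\varphi_j(h)\operatorname{div}(fX)\big)\,du .
\end{align*}
Since $|\operatorname{div}(fX)|\leq Cf$, we obtain, with $C$ independent of $j$,
\begin{equation}\label{e:KW}
\left|\int_{\partial K_j}\ip{Ax}{n_{K_j}}\phi\,d\Ha\right|\leq C\int_{\partial K_j}\ell(\ip x{n_{K_j}})\,\phi\,d\Ha .
\end{equation}

We claim that $\inf t_j>0$. If not, pass to a subsequence with $t_j\to0$ along which $K_j$ converges locally to a set $Q$, so that $\mu(Q)=a$. Since $g_1\leq g_j$, lower semicontinuity gives $\int_{\partial Q}g_1(\ip x{n_Q})\phi\,d\Ha=0$. That is, $\ip x{n_Q(x)}=0$ almost everywhere on $\partial Q$.

For every convex set $K$ we have $\Ha(\partial K\cap RB)\leq n\kappa_nR^{n-1}$. Summing over dyadic annuli, we find
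\[
\int_{\partial K\setminus RB}|x|^{1-q/2}\phi\,d\Ha\leq CR^{q/2}\qquad(R\geq1).
\]
So \eqref{e:weak} applies to both sides of \eqref{e:KW}, and it yields
\[
\int_{\partial Q}\ip{Ax}{n_Q(x)}\phi\,d\Ha=0\qquad\text{for every }A .
\]
Let $v$ be the normal at a point of $\partial Q$ where $\ip x{n_Q(x)}=0$, so that $Q\subset v^-$. Let $z\in\operatorname{int}Q$, so that $\ip z{n_Q}<0$ almost everywhere. For $Ax=\ip xvz$, the integrand is nonnegative, and it is positive almost everywhere off $v^\perp$. Therefore $\partial Q\subset v^\perp$, which means that $Q=v^-$. This contradicts $a<1/2$, and the claim is proved.

By \eqref{e:tail} and Lemma~\ref{l:spread}, $\delta t_j\leq\omega(\delta R_{K_j})\leq\omega(0)$. So the $K_j$ and the $t_j$ are bounded, and along a subsequence $K_j\to K$ and $t_j\to t>0$. Since $g_j(s)\to s^{1-p}$ locally uniformly on $[0,\infty)$, the body $K$ is a solution with $\mu(K)=a$.

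Finally, suppose that a solution $K$ has $h_K(v)=0$. As above, the finiteness of $S^\mu_K$ gives $\int_{\sn}|u-v|^{p-1}du<\infty$. This requires $p>2-n$.
\end{proof}

\subsection{Non-existence}
We show that a solution for $\delta_e+\eta\,du$ would be close to the half-space $e^-$, and that its curved part would remove too little measure to bring the total down to $1/2$.

\begin{proof}[Proof of Theorem~\ref{t:counter}]
Put $q=-p\in[0,n-1)$. Suppose that solutions $K$ with $\gamma_n(K)=1/2$ exist for a sequence $\eta\to0$. They lie in $\kno$. All constants below depend only on $n$ and $p$. Write $h=h_K$, $R=R_K$, $b=h(e)$, $S=S^{\gamma_n}_K$ and $F=S(\{e\})$, and let $S'$ be the restriction of $S$ to $\sn\setminus\{e\}$. The equation reads
\[
t=b^{1+q}F,\qquad dS'=\tau h^{-1-q}\,du,\qquad\text{where }\tau=t\eta .
\]
By \eqref{e:tail}, $t\leq\omega(0)$, and so $\tau\to0$. Since $h\geq R/2$ on a cap of fixed size, \eqref{e:tail} also gives $c\tau\leq\omega(R/2)\leq Ce^{-R^2/16}$. Hence
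\begin{equation}\label{e:R}
R\leq C\sqrt{\log(1/\tau)} .
\end{equation}

\emph{Step 1: lower bounds for $h$.} Let $\epsilon=h(v)$ be the minimum of $h$. The set $\{x:\ip xv\leq\epsilon\}\setminus K$ has Gaussian measure at most $\epsilon$. It contains the disjoint rays $\{x-sv:s>0\}$ issuing from the points $x\in\partial K$ with $\ip{n_K(x)}v\leq-1/2$. On these rays, $\phi(x-sv)\geq\phi(x)e^{-sR-s^2/2}$. By Fubini's theorem,
\begin{equation}\label{e:eps}
\epsilon\geq\frac c{1+R}\,S\big(\{u:\ip uv\leq-\tfrac12\}\big)\geq c\,\tau\,(1+R)^{-2-q} .
\end{equation}
Next, for each $u$, the body $K$ lies in $\{\ip xu\leq h(u)\}\cap\{\ip xv\leq h(u)\}$. Therefore
\[
\frac12\leq\gamma_n(u^-\cap v^-)+\frac{2h(u)}{\sqrt{2\pi}}=\frac12-\frac{\angle(u,v)}{2\pi}+\frac{2h(u)}{\sqrt{2\pi}},
\]
which gives $h(u)\geq c|u-v|$.

\emph{Step 2: the curved part has small area.} Fix $\theta\in(0,1)$ with $q+\theta<n-1$. By Step 1 and \eqref{e:R},
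\[
S'(\sn)\leq\tau\epsilon^{\theta-1}\int_{\sn}h^{-q-\theta}\,du\leq C\tau^\theta(1+R)^{2+q}\longrightarrow0 .
\]
The Gaussian isoperimetric inequality \cite{Bor} gives $S(\sn)\geq(2\pi)^{-1/2}$, since $\gamma_n(K)=1/2$. Write the facet with normal $e$ as $be+D$, where $D\subset e^\perp$. Then $F=(2\pi)^{-1/2}e^{-b^2/2}\gamma_{n-1}(D)$. It follows that $b\to0$ and $\gamma_{n-1}(D)\to1$, and hence that $K\to e^-$ locally.

For small $\eta$, the body $K$ thus contains the two discs of radius $2$ that are parallel to $e^\perp$ and centered at $be$ and at $-2e$. By convexity,
\[
K\cap B=\{x\in B:\ip xe\leq b\}.
\]
In particular, $h\geq b$, and the points of $\partial K$ outside the facet have $|x|\geq1$.

\emph{Step 3: the contradiction.} The set $E=\{x:\ip xe\leq b\}\setminus K$ satisfies $\gamma_n(E)\geq cb$, because $\gamma_n(K)=1/2$ and $b\leq1$. Each point of $E$ has the form $sx$, with $s>1$ and $x\in\partial K$ outside the facet. For such points, $\phi(sx)\leq\phi(x)e^{-(s^2-1)/2}$. Polar coordinates give
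\[
cb\leq\gamma_n(E)\leq C\int_{\sn}h\,dS'=C\tau\int_{\sn}h^{-q}\,du\leq C\eta\,t\,b^{-q}=C\eta\,bF\leq C\eta\,b .
\]
This is false for small $\eta$.
\end{proof}

\begin{remark}\label{r:boundary}
In Theorem~\ref{t:main} one cannot always require $K\in\kno$. Let $n=2$, $\mu=\gamma_2$, $p<1$ and $a<1/4$. Let $u_2$ and $u_3$ make the angle $\pi/2+\vartheta$ with $u_1$, on opposite sides of it. For small $\vartheta>0$,
\[
\gamma_2(u_2^-\cap u_3^-)<a<\gamma_2(u_1^-\cap u_j^-),\qquad j=2,3 .
\]
A solution in $\mathcal K^2_o$ for $\delta_{u_1}+\eta(\delta_{u_2}+\delta_{u_3})$ is a triangle $P(h)$ with all $h_i>0$. Suppose that such triangles of measure $a$ exist for a sequence $\eta\to0$. By the second inequality, $h_2$ and $h_3$ stay bounded, and in any local limit the sides with normals $u_2$ and $u_3$ have positive length. On the other hand, $h_j^{1-p}F_j=\eta h_1^{1-p}F_1\to0$ for $j=2,3$. So $h_2,h_3\to0$, which contradicts the first inequality.
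\end{remark}

\section{The Small Mass Regime}\label{s:free}

The proof of Theorem~\ref{t:free} is a variational form of the method of subsolutions, in which $L$ serves as an obstacle. In this section $\nu$ is not normalized.

\begin{proof}[Proof of Theorem~\ref{t:free}]
Write $d\nu=\vartheta\,dS^\mu_{L,p}$ with $0\leq\vartheta\leq1$. Approximate $\vartheta$ in $L^1(S^\mu_{L,p})$ by continuous functions with values in $(0,1]$, and approximate $L$ by polytopes. A diagonal argument gives polytopes $L_k\in\kno$ with $L_k\to L$, and measures $\nu_k\to\nu$ such that
\[
\nu_k=\sum_iw_i\delta_{u_i}\leq S^\mu_{L_k,p},\qquad w_i>0,
\]
where the $u_i$ are all the facet normals of $L_k$.

Let $\varphi(s)=s^p/p$, or $\varphi(s)=\log s$ if $p=0$, and put $y_i^0=\varphi(h_{L_k}(u_i))$. We define $P_y$ and $W$ as before, now also for $p\geq1$. By Lemma~\ref{l:C1}, $W$ is $C^1$ near the set $\{y:y_i\geq y_i^0\text{ for all }i\}$, with $\partial_iW=h_i^{1-p}F_i$. Since $0\leq W\leq1$, the function $W(y)-\sum_iw_iy_i$ attains its maximum over this set at some point $y$. There $\partial_iW\leq w_i$, with equality if $y_i>y_i^0$. If $y_i=y_i^0$, then the $i$-th facet of $P_y$ contains that of $L_k$, so that
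\[
\partial_iW\geq S^\mu_{L_k,p}(\{u_i\})\geq w_i .
\]
Hence $\partial_iW=w_i$ for all $i$. In other words, $P_k=P_y$ is a polytope that contains $L_k$ and satisfies $S^\mu_{P_k,p}=\nu_k$.

If $p\leq0$, then \eqref{e:tail} and Lemma~\ref{l:spread} give $\delta\leq\omega(\delta R_{P_k})$. If $p>0$, comparison with $y^0$ gives
\[
\delta\varphi(\delta R_{P_k})\leq\sum_iw_iy_i\leq1+\sum_iw_iy_i^0\leq C .
\]
So a subsequence of $P_k$ converges to a convex body $K\supset L$, and $S^\mu_{K,p}=\nu$ by weak continuity.

By Theorem~\ref{t:main} with $a=3/4$, there are $L\in\kno$ and $t_0>0$ with $S^\mu_{L,p}=t_0\nu$. By the first part, the set of $t>0$ for which $t\nu$ is a weighted $L^p$ surface area measure of a body in $\kno$ is thus a nonempty interval with left endpoint $0$. Let $t_*$ be its supremum. For $0<s\leq1$ we have $S^\mu_{sL,p}\geq cs^{n-p}S^\mu_{L,p}$, because $\phi$ lies between two positive constants on $L$. Letting $s\to0$ shows that $t_*=\infty$ if $p>n$. If $p\leq0$, then \eqref{e:tail} gives $t_*\leq\omega(0)/\nu(\sn)$.
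\end{proof}

\end{document}
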